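# Fractional revival on non-cospectral vertices from a 2×2 matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godsil and Zhang proved that infinitely many unweighted graphs admit proper fractional revival between non-cospectral vertices. We prove this in a few lines from the definition, by counting walks of length two. The same calculation gives their theorem on overlapping pairs and their classification of fused stars. We also answer one of their questions: no tree admits proper fractional revival between non-cospectral vertices.

## 1. Introduction

Graphs are finite, simple and unweighted. Let $X$ have adjacency matrix $A$, and put $U(t)=\exp(itA)$. For distinct vertices $u,v$, let
$$W=\operatorname{span}\{e_u,e_v\}.$$
There is *fractional revival* on $\{u,v\}$ at time $t>0$ if $U(t)W=W$. Equivalently, $U(t)$ commutes with the projection $e_ue_u^T+e_ve_v^T$, which is the definition in [5]. The revival is *proper* if $U(t)_{uv}\ne0$, and *balanced* if $|U(t)_{uv}|=1/\sqrt2$.

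The vertices $u,v$ are *cospectral* if $X-u$ and $X-v$ have the same spectrum. The spectrum of a graph determines its number of edges, so cospectral vertices have the same degree.

The main theorem of Godsil and Zhang, which solved a problem posed in [3], is the following.

**Theorem 1** ([5, Theorem 3.7]). *Infinitely many connected graphs admit proper fractional revival between non-cospectral vertices.*

They deduced a second theorem from their examples.

**Theorem 2** ([5, Theorem 5.1]). *Infinitely many connected graphs admit proper fractional revival on two distinct pairs that share a vertex.*

### Previous proofs

The only proof of Theorem 1 that I know is the one in [5]. It uses the graph $X(a,k,c)$, which consists of two non-adjacent vertices $u,v$, together with $k$ common neighbours of degree two, $a$ leaves at $u$, and $c$ leaves at $v$.

That proof rests on a general characterization of fractional revival due to Chan et al. [2], quoted as [5, Theorem 2.8]. The characterization requires parallel vertices, a commutative induced algebra, and two arithmetic conditions on the eigenvalues. To verify these, Godsil and Zhang take three steps.

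1. They pass to an equitable quotient and compute its five eigenvectors in radicals.
2. They lift these eigenvectors to the graph and compare entries of the spectral idempotents.
3. They derive a Diophantine system with a 2-adic side condition, and find solutions using sums of two squares.

In [5, §3.1] they give an alternative computation of the idempotent entries by characteristic polynomials and partial fractions, illustrated on $X(3m,2m,6m)$.

Unweighted examples for Theorem 2 were also constructed from distance-regular graphs in [4, §12].

### What is new

We use the graphs of [5], but replace the argument. The plane $W$ is not invariant under $A$, but it is invariant under $A^2$, and the resulting $2\times2$ integer matrix decides everything. This removes the characterization theorem, the quotient, the spectral idempotents and the number theory from the proof of Theorem 1.

Section 2 contains the complete proofs of Theorems 1 and 2. They use no cited result and nothing from later sections. Section 3 shows that the saving does not come from specializing the parameters: the same argument classifies all the graphs $X(a,k,c)$. Section 4 answers [5, Question 6.1] on trees, a result that is new to my knowledge.

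Splitting $\exp(itA)$ into even and odd parts is a standard device for bipartite graphs; see [3, §7]. Relatedly, Brown, Martin and Wright [1] showed that the colour classes of a bipartite graph with integer eigenvalues are periodic sets.

## 2. Proofs of Theorems 1 and 2

If $A^2z=\theta^2z$ with $\theta>0$, then summing the even and odd terms of the exponential series separately gives
$$U(t)z=\cos(\theta t)\,z+\frac{i\sin(\theta t)}{\theta}\,Az. \tag{1}$$

**Proof of Theorem 1.** For any integer $m\ge1$, take $X=X(3m,2m,6m)$, which has $11m+2$ vertices. The vertices $u$ and $v$ have degrees $5m$ and $8m$, so they are not cospectral. Counting walks of length two gives
$$A^2e_u=m(5e_u+2e_v),\qquad A^2e_v=m(2e_u+8e_v).$$
Hence the basis $x=e_u+2e_v$, $y=2e_u-e_v$ of $W$ satisfies
$$A^2x=9m\,x,\qquad A^2y=4m\,y.$$
At time $\tau=\pi/\sqrt m$, formula (1) gives $U(\tau)x=-x$ and $U(\tau)y=y$. Thus $U(\tau)W=W$. Since $e_u=(x+2y)/5$,
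$$U(\tau)e_u=\frac{-x+2y}{5}=\frac35e_u-\frac45e_v,$$
so the revival is proper. ∎

For Theorem 2 we take the Cartesian product with $K_2$, as in [5]; see also [3, Corollary 3.2].

**Proof of Theorem 2.** Take $X$ as above with $m=n^2$, where $n\ge3$ is odd. We have just seen that $U(\pi/n)$ acts on $W$ as a non-diagonal matrix $R$ with $R^2=I$.

Label the vertices of $K_2$ by $0,1$. The adjacency matrix of $K_2\,\square\,X$ is the sum of the commuting matrices $A(K_2)\otimes I$ and $I\otimes A$. Its transition matrix is therefore
$$\begin{pmatrix}\cos t&i\sin t\\ i\sin t&\cos t\end{pmatrix}\otimes U(t).$$

At $t=\pi$, the first factor is $-I$ and the second acts on $W$ as $R^n=R$. This gives proper fractional revival on $\{(0,u),(0,v)\}$.

At $t=2\pi/n$, the second factor acts on $W$ as $R^2=I$, and $\sin t\ne0$. This gives proper fractional revival on $\{(0,u),(1,u)\}$. ∎

## 3. The whole family $X(a,k,c)$

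Let $a,k,c$ be positive integers. In $X(a,k,c)$, the matrix $A^2$ acts on $W$ as
$$M=\begin{pmatrix}a+k&k\\ k&c+k\end{pmatrix}.$$
This matrix is positive definite and not diagonal, so its eigenvalues are $\lambda^2,\mu^2$ with $\lambda>\mu>0$.

**Proposition 3.** *The graph $X(a,k,c)$ has fractional revival on $\{u,v\}$ at time $t$ if and only if $\lambda t/\pi$ and $\mu t/\pi$ are integers. The revival is proper if and only if these integers have opposite parity.*

*Proper revival on $\{u,v\}$ occurs at some time if and only if there are positive integers $N,\alpha,\beta$ with $\alpha+\beta$ odd and*
$$N(\beta^2+\alpha^2)=a+c+2k,\qquad N(\beta^2-\alpha^2)=\sqrt{(a-c)^2+4k^2}. \tag{2}$$

**Proof.** Let $x,y\in W$ be eigenvectors of $M$ for $\lambda^2,\mu^2$. The vectors $Ax$ and $Ay$ are nonzero and vanish at $u$ and $v$. By (1), $U(t)W=W$ if and only if $\sin(\lambda t)=\sin(\mu t)=0$.

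In that case $U(t)$ multiplies $x$ by $(-1)^{\lambda t/\pi}$ and $y$ by $(-1)^{\mu t/\pi}$. Since $k\neq0$, neither $x$ nor $y$ is a multiple of $e_u$ or $e_v$. So the action on $W$ is non-diagonal exactly when the two signs differ.

The right-hand sides in (2) are $\lambda^2+\mu^2$ and $\lambda^2-\mu^2$. Thus (2) says that $\lambda=\beta\sqrt N$ and $\mu=\alpha\sqrt N$, and then $t=\pi/\sqrt N$ gives proper revival.

Conversely, proper revival gives $\lambda/\mu=\beta/\alpha$ with $\alpha,\beta$ coprime and of opposite parity. Put $N=\lambda^2/\beta^2=\mu^2/\alpha^2$. Both
$$N(\alpha^2+\beta^2)=\operatorname{tr}M\qquad\text{and}\qquad (N\alpha\beta)^2=\det M$$
are integers. Hence $N$ is rational and $N\alpha\beta$ is an integer. As $\alpha\beta$ is coprime to $\alpha^2+\beta^2$, the number $N$ is an integer. ∎

Moving the square part of $N$ into $\alpha$ and $\beta$ turns (2) into [5, Corollary 3.6], where $N$ is square-free and $\alpha,\beta$ have different 2-adic valuations.

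## 4. Trees and balanced revival

Godsil and Zhang ask whether a tree can have proper fractional revival between non-cospectral vertices [5, Question 6.1]. Separating even and odd powers of $A$ also settles this.

**Theorem 4.** *Let $X$ be a connected bipartite graph with fractional revival on $\{u,v\}$ at time $t$. Let $d$ be the distance from $u$ to $v$, and let $H$ be the $\{u,v\}$ block of $U(t)$.*

*(a) If $d$ is even, then $H$ has rational entries. In particular, the revival is not balanced.*

*(b) If the revival is proper and $u,v$ are not cospectral, then $d$ is even and there are at least two shortest paths from $u$ to $v$. In particular, $X$ is not a tree.*

**Proof.** (a) Let $w\in\{u,v\}$. The vector $\sin(tA)e_w$ is the imaginary part of $U(t)e_w$, so it lies in $W$. It involves only odd powers of $A$, so it is supported on the colour class containing neither $u$ nor $v$. Hence it is zero. It follows that $e_w$ is a sum of eigenvectors of $A$ whose eigenvalues are integer multiples of $\pi/t$.

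Let $f$ be the monic polynomial of least degree with $f(A^2)e_w=0$. Its coefficients are rational, because they give the first linear dependence among the integer vectors $e_w,A^2e_w,A^4e_w,\dots$. Its roots are distinct numbers of the form $n_j^2\pi^2/t^2$ with $n_j\in\mathbb Z$. They are not all zero, since $A^2e_w\ne0$.

The sum of the roots is rational, so $\pi^2/t^2$ is rational, and hence so is every root. By interpolation there is a rational polynomial $g$ with
$$g(n_j^2\pi^2/t^2)=(-1)^{n_j}\quad\text{for all }j.$$
Then $U(t)e_w=g(A^2)e_w$ is a rational vector.

(b) Let $M_j$ be the $\{u,v\}$ block of $A^j$. The unitary matrix $U(t)$ preserves $W$, so it is block diagonal. It commutes with $A^j$, so $H$ commutes with $M_j$. Since $H$ is a non-scalar $2\times2$ matrix, there are scalars $\xi_j,\eta_j$ with
$$M_j=\xi_jI+\eta_jH. \tag{3}$$

Write $\phi$ for the characteristic polynomial. Cramer's rule for $(zI-A)^{-1}$ gives
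$$\frac{\phi(X-w,z)}{\phi(X,z)}=\sum_{j\ge0}(A^j)_{ww}\,z^{-j-1}.$$
If $H_{uu}=H_{vv}$, this identity and (3) would make $u$ and $v$ cospectral. So $H_{uu}\ne H_{vv}$.

Now write
$$M_d=\begin{pmatrix}r&k\\ k&s\end{pmatrix},$$
where $k\ge1$ is the number of shortest paths from $u$ to $v$. By (3), $\eta_d\ne0$, and therefore $r\ne s$. A bipartite graph has no closed walks of odd length, so $d$ is even.

By (a), $H$ is rational, and so is $\eta_d=k/H_{uv}$. Being real, symmetric, unitary and non-scalar, $H$ has eigenvalues $1$ and $-1$. The eigenvalues of $M_d$ are therefore $\xi_d\pm\eta_d$, which gives
$$(r-s)^2+4k^2=(2\eta_d)^2.$$
The rational number $2\eta_d$ has an integer square, so it is an integer. No two positive perfect squares differ by $4$, so $k\ne1$. ∎

The bound in (b) is sharp, since $X(3,2,6)$ has exactly two shortest paths from $u$ to $v$. Part (a) contains [5, Corollary 4.2], which rules out balanced revival on $\{u,v\}$ in $X(a,k,c)$.

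In part (b), the commutation argument and the exclusion of odd $d$ are known from [2]; see [5, §2.2]. The final observation about squares was used in [5, Remark 3.9] for the trees $X(a,1,c)$. The rationality in (a) is what extends it to all trees.

## References

[1] L. C. Brown, W. J. Martin and D. Wright, *Continuous time quantum walks on graphs: group state transfer*, arXiv:2103.08837.

[2] A. Chan, G. Coutinho, W. Drazen, O. Eisenberg, C. Godsil, G. Lippner, M. Kempton, C. Tamon and H. Zhan, *Fundamentals of fractional revival in graphs*, Linear Algebra Appl. (2022); arXiv:2004.01129.

[3] A. Chan, G. Coutinho, C. Tamon, L. Vinet and H. Zhan, *Quantum fractional revival on graphs*, Discrete Appl. Math. 269 (2019), 86–98; arXiv:1801.09654.

[4] A. Chan, B. Johnson, M. Liu, M. Schmidt, Z. Yin and H. Zhan, *Laplacian fractional revival on graphs*, Electron. J. Combin. 28(3) (2021), P3.22; arXiv:2010.10413.

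[5] C. Godsil and X. Zhang, *Fractional revival on non-cospectral vertices*, arXiv:2110.07762.

Section and theorem numbers refer to the arXiv versions.
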